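# Standard monomials on wonderful varieties by cancellation of exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bravi, Chirivì, Gandini and Maffei constructed a standard monomial theory for the Cox ring of a wonderful variety. We prove their theorem directly from the definitions. To each standard tableau we attach an exponent by a closed formula. One cancellation argument then gives both the basis and the straightening law, for all shapes and degrees.

## 1. Introduction

By [BCGM, Theorem 4.2], the Cox ring of a wonderful variety has a basis of standard monomials and a straightening law, and the straightening relations of degree two generate all relations. Chirivì and Maffei [CM] had treated complete symmetric varieties. Brion [B2] had given generators and relations without standard monomials.

The simplest proof I know is the one in [BCGM]. It lifts the theorem from the multicone over the closed orbit. The lifting is short, and the substance lies in three imported results.

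1. Littelmann's basis theorem for products of path vectors [L3], in the form obtained by Chirivì [C] through LS algebras over multiposets.
2. The straightening law of Lakshmibai, Littelmann and Magyar [LLM, Proposition 7.3]. It is proved there for two factors of the same shape. The paper [BCGM] needs arbitrary degrees and shapes, and states that the proof generalizes.
3. The theorem of Kempf and Ramanathan [KR] that the multicone is defined by quadrics, which rests on Frobenius splitting.

Seshadri stratifications [CFL, M] have since given a geometric route to results like 1 and 2, through a substantial theory of quasi-valuations.

**What is new.** We prove the same theorem, with the same generators and standard monomials, without using 1, 2 or 3. We do not even assume that the path vectors are linearly independent. The new step is the proof of Proposition 3. It writes down an exponent $\mathbf e_T$ which occurs in the standard monomial $p_T$ and in no larger monomial. This yields 1 and 2 together, with no induction on paths, degrees or Schubert varieties. A Casimir identity replaces 3.

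Apart from textbook facts, we quote only the background on which the statement itself rests: the path model, the definition of the path vectors, and the basic properties of colors. It is recalled in Section 2.

**Credit.** Pairing standard monomials triangularly with monomials in divided powers is Littelmann's strategy [L3]. He constructs the latter recursively and follows their leading terms by induction. Our cancellation imitates Hodge's argument for Grassmannians [H]. The link between LS paths and lattice points, which underlies our integrality step, goes back to Dehy [D] (see also [DY]). The Casimir argument is Kostant's (compare [Li]). Lemma 1 is essentially in [C], formula (4) is Brion's [B1], and the final lifting follows [CM]. We prove all of these steps here.

## 2. Definitions and statement

Let $G$ be semisimple and simply connected over an algebraically closed field $k$ of characteristic $0$. Fix a Borel subgroup $B$ and a maximal torus in it. We write $W$ for the Weyl group, $Q$ for the root lattice, $\alpha_i$ for the simple roots, $r_i$ for the simple reflections, and $f_i$ for the lowering Chevalley generators. The simple module $V(\lambda)$ has highest weight vector $v_\lambda$.

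We write sequences in decreasing order, as Littelmann does. Reversing them gives the notation of [BCGM]. Step functions are constant on finitely many half-open intervals $[a,b)$.

### Tableaux

For dominant $\lambda$, give $W\lambda$ the Bruhat order, with least element $\lambda$. If $\tau$ covers $\sigma$, then $\sigma-\tau$ is a positive integer times a positive root. For $\sigma\le\tau$, let $g(\sigma,\tau)$ be the gcd of these integers along a saturated chain from $\sigma$ to $\tau$, with $g(\tau,\tau)=0$. It is independent of the chain [D]. Hence

$$\text{all elements of the interval }[\sigma,\tau]\text{ are congruent modulo }g(\sigma,\tau)\,Q. \tag{1}$$

An *LS path* of shape $\lambda$ is a weakly decreasing step function $\pi:[0,1)\to W\lambda$ such that $a\,g(\pi(a),\pi(a^-))\in\mathbb Z$ for $0<a<1$.

A *tableau* of shape $(\mu_1,\dots,\mu_N)$ is a sequence $T=(\pi_1,\dots,\pi_N)$ of LS paths of these shapes. We view it as the step function on $[0,N)$ given by $T(j-1+a)=\pi_j(a)$. Let $\mu$ be the tableau made of the constant paths $\mu_j$. A *defining chain* for $T$ is a weakly decreasing step function $w:[0,N)\to W$ with $T(t)=w(t)\mu(t)$.

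For tableaux of the same shape, write $U\prec T$ if $U(t)<T(t)$ at the first $t$ where they differ. This is a partial order.

Through the paths $t\mapsto\int_0^tT$, the tableaux of a given shape form a crystal, the tensor product of the crystals of LS paths. The connected component of $\mu$ is the *Cartan component*. We use two combinatorial facts.

* **(P1)** Every component contains a tableau whose path stays in the dominant chamber. The Cartan component has $\dim V(\sum\mu_j)$ elements, and up to unique isomorphism it depends only on $\sum\mu_j$ [L1].
* **(P2)** A tableau lies in the Cartan component if and only if it has a defining chain [L2, Theorem 10.1].

A tableau is *weakly standard* if each pair $(\pi_j,\pi_{j+1})$ has a defining chain. A *swap* replaces such a pair by its image in the Cartan component of shape $(\mu_{j+1},\mu_j)$. A tableau is *standard* if it and all its iterated swaps are weakly standard.

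### Path vectors

We recall the definition of $p_\pi\in V(\lambda)^*$ from [L3] (see also [CL, §§3–4]). It uses an integer $\ell$, depending on $\pi$, such that $\pi$ is constant on each of the $\ell$ *cells* $[h/\ell,(h+1)/\ell)$. It also uses the Weyl module $M$, with highest weight vector $u$ of weight $\lambda$, for the quantum group of the dual root system at a root of unity attached to $\ell$.

The simple roots of this quantum group are realized as $\alpha_i/c_i$, for certain positive integers $c_i$. For rational $a\ge0$, let $F_i^{[a]}$ be the divided power $F_i^{(c_ia)}$ if $c_ia\in\mathbb N$, and $0$ otherwise. It lowers weights by $a\alpha_i$. Define $E_i^{[a]}$ likewise. For $\sigma\in W\lambda$, let $\xi_\sigma\in M^*$ be the coordinate on the one-dimensional weight space of weight $\sigma$.

For a word $(i_1,\dots,i_L)$ put
$$f^{(\mathbf n)}=f_{i_1}^{(n_1)}\cdots f_{i_L}^{(n_L)},\qquad F^{[\mathbf n]}=F_{i_1}^{[n_1]}\cdots F_{i_L}^{[n_L]}.$$
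The *path vector* is the linear form given, for all words and all $\mathbf n\in\mathbb N^L$, by

$$p_\pi(f^{(\mathbf n)}v_\lambda)=\big(\xi_{\pi(0)}\otimes\xi_{\pi(1/\ell)}\otimes\cdots\otimes\xi_{\pi(1-1/\ell)}\big)\big(F^{[\ell\mathbf n]}u^{\otimes\ell}\big). \tag{2}$$

The choice of $\ell$, the normalizations and the order of the tensor factors will not matter. Viewing path vectors as sections of line bundles on $G/B$, put
$$p_T=p_{\pi_1}\cdots p_{\pi_N}\in V(\textstyle\sum\mu_j)^*.$$

### The Cox ring

Let $X$ be a wonderful $G$-variety with boundary divisors $X_1,\dots,X_R$ and closed orbit $Y=\bigcap X_i$. The group $B$ has a dense orbit in $X$. The $B$-stable prime divisors other than the $X_i$ are the *colors*. They form a basis $\Delta$ of $\operatorname{Pic}X$, and none contains $Y$ [B2, §§2.1–2.2]. Put
$$C(X)=\bigoplus_{E\in\mathbb Z\Delta}\Gamma(X,\mathcal O(E)),\qquad C(Y)=\bigoplus_{E\in\mathbb N\Delta}\Gamma(Y,\mathcal O(E)|_Y).$$

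Let $s_i$ be the canonical section of $X_i$, which is $G$-invariant. For $E\in\mathbb N\Delta$, the canonical section $s_E$ is a $B$-eigenvector, so it generates a simple module $V_E$. Since $s_E|_Y\neq0$, the Borel–Weil theorem shows that $V_E$ restricts isomorphically onto $\Gamma(Y,\mathcal O(E)|_Y)=V(\lambda_E)^*$, for a dominant weight $\lambda_E$.

For each color $D$ and each LS path $\pi$ of shape $\lambda_D$, let $x_\pi\in V_D$ be the lift of $p_\pi$. Paths are labelled by their color, even when two colors have the same weight. Let $\mathcal S$ be the polynomial ring on the $s_i$ and the $x_\pi$. Its $\mathbb Z\Delta$-degree is called the *Picard weight*.

Fix a total order on $\Delta$. Every monomial of $\mathcal S$ can be written $s^\gamma x_T$ with the colors of $T$ weakly decreasing, and we always write it so. It is *standard* if $T$ can be taken standard.

**Theorem** ([BCGM, Theorem 4.2])**.**

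**(i)** *The standard monomials of Picard weight $E$ form a basis of $\Gamma(X,\mathcal O(E))$.*

**(ii)** *The expansion of any monomial in this basis has the form*
$$s^\gamma x_U=\sum_{T\succeq U}a_T\,s^\gamma x_T+\sum_{\delta>\gamma,\ T}a_{\delta,T}\,s^\delta x_T ,$$
*where $\delta>\gamma$ means $\delta-\gamma\in\mathbb N^R\setminus\{0\}$. Moreover $p_U=\sum_{T\succeq U}a_Tp_T$ in $C(Y)$.*

**(iii)** *The kernel of $\mathcal S\to C(X)$ is generated by these relations for the non-standard monomials of degree two.*

Section 6 compares $\preceq$ with the monomial order of [BCGM].

## 3. Counting standard tableaux

**Lemma 1.** *The standard tableaux of a given shape form the Cartan component. Hence there are $\dim V(\sum\mu_j)$ of them, and each has a defining chain.*

*Proof.* By the tensor product rule, root operators preserve weak standardness and commute with swaps. So standardness is constant on components. The tableau $\mu$ is standard, since swaps only permute the constant paths $\mu_j$.

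By (P1), it remains to show that a standard $T$ whose path stays in the dominant chamber equals $\mu$. Suppose not, and let $\pi_h$ be its first path different from the constant path $\mu_h$. Then $\tau=\pi_h(0)\ne\mu_h$, so $\langle\tau,\alpha_i^\vee\rangle<0$ for some $i$.

For any $j<h$, swaps move the constant path $\mu_j$ next to $\pi_h$. So there are $y\ge y'$ in $W$ with $y\mu_j=\mu_j$ and $y'\mu_h=\tau$. We have $r_iy'<y'$, whence $r_i\le y'\le y$. The stabilizer of $\mu_j$ is generated by simple reflections and contains $y$, so it contains $r_i$.

Thus at time $h-1$ the path is on the wall of $\alpha_i$. It then moves in direction $\tau$ and leaves the chamber, a contradiction. ∎

## 4. The cancellation argument

Fix a reduced word $(i_1,\dots,i_L)$ for the longest element $w_0$. For $S\subseteq\{1,\dots,L\}$, let $w_S$ be the product of the corresponding subword, and put $S_{>h}=\{d\in S:d>h\}$. Call $S$ *reduced* if its subword is reduced. For such $S$ define $\mathbf n(S,\lambda)\in\mathbb N^L$ by
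$$\mathbf n(S,\lambda)_h=\begin{cases}\langle w_{S_{>h}}\lambda,\ \alpha_{i_h}^\vee\rangle&\text{if }h\in S,\\ 0&\text{otherwise.}\end{cases}$$
These are the usual exponents leading from the highest weight to the extremal weight $w_S\lambda$. We need a familiar property of Demazure modules, and include its proof.

**Lemma 2.** *Let $S$ be reduced and let $\mathbf m\in\mathbb Q_{\ge0}^L$ be supported in $S$.*

**(a)** *If $\xi_\sigma(F^{[\mathbf m]}u)\neq0$, then $\sigma\le w_S\lambda$.*

**(b)** *$\xi_{w_S\lambda}(F^{[\mathbf m]}u)\ne0$ if and only if $\mathbf m=\mathbf n(S,\lambda)$.*

*Proof.* Let $M_S$ be the span of all these vectors $F^{[\mathbf m]}u$, and let $P_S$ be the convex hull of $\{y\lambda:y\le w_S\}$. We show by induction on $|S|$ that (b) holds and that the weights of $M_S$ lie in $P_S$. The latter gives (a), because $W\lambda$ lies on a sphere.

The case $S=\varnothing$ is clear. Otherwise put $d=\min S$, $S'=S\setminus\{d\}$ and $i=i_d$. The space $M_S=\sum_aF_i^{[a]}M_{S'}$ is stable under the $F_i^{[a]}$ and, by the commutation relations, under the $E_i^{[a]}$. So its set of weights is $r_i$-stable. On each line parallel to $\alpha_i$, its top weight is a weight of $M_{S'}$. Hence its weights lie in the convex hull of $P_{S'}\cup r_iP_{S'}$, which is contained in $P_S$.

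Put $\tau=w_{S'}\lambda$ and $b=\langle\tau,\alpha_i^\vee\rangle\ge0$. The point $\tau+c\alpha_i$ lies in $P_{S'}$ only for $c=0$. Indeed, $c>0$ gives $|\tau+c\alpha_i|>|\lambda|$, and $c<0$ is excluded by $P_{S'}\subseteq\tau+\sum_j\mathbb R_{\ge0}\alpha_j$.

So if $F^{[\mathbf m]}u$ is nonzero of weight $w_S\lambda=\tau-b\alpha_i$, then $m_d=b$, and induction determines the other entries. Conversely, $F_i^{[b]}$ is injective on the weight space of $\tau$, because $E_i^{[b]}F_i^{[b]}$ is the identity there. ∎

Evaluate each $p\in V(\lambda)^*$ on $\exp(z_1f_{i_1})\cdots\exp(z_Lf_{i_L})\,v_\lambda$. This turns sections into polynomials in $z_1,\dots,z_L$, and products into products. The coefficient $[z^{\mathbf n}]p$ is $p(f^{(\mathbf n)}v_\lambda)$.

On a tensor product of weight vectors, $F_i^{(n)}$ acts by the Leibniz rule $\sum_a F_i^{(a)}\otimes F_i^{(n-a)}$, with each term multiplied by a root of unity. Expanding (2) in this way gives, for any tableau $U$,

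$$[z^{\mathbf e}]\,p_U=\sum_{\mathbf m}\zeta_{\mathbf m}\prod_t\xi_{U(t)}\big(F^{[\mathbf m(t)]}u\big). \tag{3}$$

Here $t$ runs over the left endpoints of the cells of the paths of $U$. Each factor is computed in the module attached to its path, and the $\zeta_{\mathbf m}$ are roots of unity. The sum is over the functions $\mathbf m:[0,N)\to\mathbb Q_{\ge0}^L$ which are constant on cells and satisfy
$$\int_{j-1}^j\mathbf m\in\mathbb Z^L\quad(1\le j\le N),\qquad\int_0^N\mathbf m=\mathbf e.$$

**Proposition 3.** *Let $T$ have a defining chain. There is $\mathbf e_T\in\mathbb N^L$ such that $z^{\mathbf e_T}$ occurs in $p_T$, and occurs in $p_U$, for $U$ of the same shape, only if $U\preceq T$.*

*Proof.* Let $w$ be a defining chain. Choose a reduced set for $w(0)$. At each jump of $w$, descend a saturated Bruhat chain, deleting one letter at each step by the subword property. This gives a decreasing step function $S(t)$ of reduced sets with $w_{S(t)}=w(t)$. Put
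$$\mathbf n(t)=\mathbf n\big(S(t),\mu(t)\big),\qquad \mathbf e_T=\int_0^N\mathbf n(t)\,dt.$$

*Integrality.* Fix $j$ and $0<a<1$, and put $\lambda=\mu_j$ and $g=g(\pi_j(a),\pi_j(a^-))$. Consider one deletion $S\to S\setminus\{d\}$ made at time $j-1+a$, and let $b=\mathbf n(S,\lambda)_d$.

The weight $w_{S_{>h}}\lambda$ is unchanged for $h\ge d$, and changes by $b$ times a root for $0\le h<d$. So $\mathbf n(S,\lambda)$ changes by an element of $b\mathbb Z^L$. For $h=0$, the old and new weights both lie in $[\pi_j(a),\pi_j(a^-)]$. By (1), $b$ times a root lies in $gQ$. Roots are primitive in $Q$, so $b\in g\mathbb Z$.

Thus the jump $\mathbf d_a$ of $\mathbf n$ at $j-1+a$ lies in $g\mathbb Z^L$. It vanishes where $\pi_j$ does not jump, and $a\mathbf d_a\in\mathbb Z^L$ by the LS condition. Therefore $\mathbf n$ is constant on the cells of $T$, and
$$\int_{j-1}^j\mathbf n=\mathbf n(j^-)-\sum_aa\,\mathbf d_a\in\mathbb Z^L.$$
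So $\mathbf e_T\in\mathbb N^L$, and $\mathbf m=\mathbf n$ indexes a term of (3) for $U=T$ and $\mathbf e=\mathbf e_T$. This term is nonzero by Lemma 2(b).

*Cancellation.* Let $\mathbf m$ index a nonzero term of $[z^{\mathbf e_T}]p_U$, with $(U,\mathbf m)\ne(T,\mathbf n)$. Let $t$ be the first point where these two pairs differ. Cancelling the integrals over $[0,t)$ gives
$$\int_t^N\mathbf m=\int_t^N\mathbf n .$$
The right side is supported in $S(t)$, since the sets are nested. As $\mathbf m\ge0$, the vector $\mathbf m(t)$ is supported in $S(t)$ too. By Lemma 2 we have $U(t)\le T(t)$, and equality would force $\mathbf m(t)=\mathbf n(t)$. Hence $U(t)<T(t)$, so $U\prec T$.

This proves the second assertion. It also shows that $[z^{\mathbf e_T}]p_T$ has exactly one nonzero term, which proves the first. ∎

**Corollary 4.** *For each shape, the $p_T$ with $T$ standard form a basis of $V(\sum\mu_j)^*$. The expansion of any $p_U$ in this basis involves only $T\succeq U$.*

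*Proof.* Let $p=\sum a_Tp_T$ be a sum over standard tableaux, and let $T_0$ be minimal among those with $a_T\neq0$. By Lemma 1 and Proposition 3,
$$[z^{\mathbf e_{T_0}}]\,p=a_{T_0}\,[z^{\mathbf e_{T_0}}]\,p_{T_0}\ne0.$$
So the $p_T$ are independent, and they form a basis by the count in Lemma 1. If $p=p_U$, Proposition 3 gives $U\preceq T_0$. Every $T$ with $a_T\ne0$ lies above such a $T_0$. ∎

## 5. Proof of the theorem

A $B$-eigenvector in $\Gamma(X,\mathcal O(E))$ has a $B$-stable divisor, so it is a scalar multiple of some $s^\gamma s_{E'}$ with $E'\in\mathbb N\Delta$. Two eigenvectors of the same weight are proportional, because their ratio is constant on the dense $B$-orbit. By complete reducibility,

$$C(X)=\bigoplus_{\gamma\in\mathbb N^R,\ E'\in\mathbb N\Delta}s^\gamma V_{E'}. \tag{4}$$

In particular, restriction to $Y$ identifies $C(X)/(s)$ with $C(Y)$, where $(s)=(s_1,\dots,s_R)$.

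The degree of divisors in a projective embedding of $X$ gives $\mathbb N$-gradings of $\mathcal S$ and $C(X)$ in which all the $s_i$ and $x_\pi$ have positive degree. We call this grading the *height*.

**(i)** By Corollary 4, the $x_T$ with $T$ standard span $C(X)$ modulo $(s)$. By induction on height, the $s^\gamma x_T$ with $T$ standard span $C(X)$. By Lemma 1 and (4), the number of such pairs $(\gamma,T)$ of Picard weight $E$ is $\dim\Gamma(X,\mathcal O(E))$. So they give a basis.

**(ii)** Expand $x_U$ in this basis and restrict to $Y$. The terms not involving the $s_i$ give the expansion of $p_U$, which by Corollary 4 involves only $T\succeq U$. Now multiply the expansion of $x_U$ by $s^\gamma$.

**(iii)** We first show that the kernel of $\mathcal S/(s)\to C(Y)$ is generated by quadrics. Let $D_1,\dots,D_N$ be colors, with repetitions allowed, and let $\nu_j$ be the highest weight of $V_{D_j}$. Put $\nu=\sum\nu_j$.

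Multiplication $V_{D_1}\otimes\cdots\otimes V_{D_N}\to C(Y)$ is the projection onto the summand $V(\nu)$. The Casimir operator $\Omega$ acts on that summand by $c(\nu)=(\nu,\nu+2\rho)$, where $\rho$ is half the sum of the positive roots. On every other simple summand it acts by a strictly smaller scalar. So the kernel of multiplication is the image of $\Omega-c(\nu)$.

Let $\Omega_{ij}$ be the Casimir operator acting on the tensor product of factors $i$ and $j$. Both $\Omega$ and $c$ are quadratic expressions, and they agree on each single factor. Expanding them gives
$$\Omega-c(\nu)=\sum_{i<j}\big(\Omega_{ij}-c(\nu_i+\nu_j)\big).$$
By the case $N=2$, the image of the $(i,j)$ term is spanned by quadratic relations between factors $i$ and $j$, tensored with the other factors. Passing to the symmetric algebra proves the claim.

By Corollary 4, the quadrics in this kernel are spanned by the straightening relations of degree two in $C(Y)$. Let $J\subseteq\mathcal S$ be the ideal generated by the relations in (iii). By (ii), its generators reduce modulo $(s)$ to exactly those relations. Hence $\mathcal S/(J+(s))=C(Y)$.

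The induction on height used in (i) now shows that the standard monomials span $\mathcal S/J$. Their images form a basis of $C(X)$, so $\mathcal S/J\to C(X)$ is an isomorphism. ∎

## 6. The monomial order

Refine the Bruhat order on each $W\lambda_D$ to a total order. Order the variables $x_\pi$ first by color and then lexicographically. For monomials of the same Picard weight, put $s^\gamma x\le s^\delta x'$ if $\gamma<\delta$, or if $\gamma=\delta$ and $x\le x'$ lexicographically, with factors listed in decreasing order.

This order is compatible with multiplication, and each Picard weight contains finitely many monomials. These are the two axioms of [BCGM, §2]. A standard tableau lists its factors in decreasing order. So (ii) gives straightening relations in $C(X)$ and in $C(Y)$, for every choice of refinement at once.

We compare words starting from their Bruhat-largest end, as in [LLM], to which [BCGM] refers for the order. The definition printed in [BCGM, §3] starts from the smallest end. With that reading the inequality must be reversed, as the Plücker relation $p_{14}p_{23}=p_{13}p_{24}-p_{12}p_{34}$ shows.

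Our argument proves that version too. Littelmann's embedding $V(\lambda)\to M^{\otimes\ell}$ also intertwines $e_i^{(n)}$ with $E_i^{[\ell n]}$ [L3]. So (2) holds, up to a nonzero scalar, with raising operators and lowest weight vectors. Apply Section 4 to the opposite Borel subgroup, reversing time and replacing $w$ by $ww_0$. This reverses the Bruhat order on each $W\lambda$ and preserves the LS condition. It follows that every $T\ne U$ in the expansion of $p_U$ also satisfies $T(t)<U(t)$ on the last interval where the two differ.

The degeneration of $C(X)$ and the rationality of its singularities follow from the theorem as in [BCGM, §5].

## References

[BCGM] P. Bravi, R. Chirivì, J. Gandini, A. Maffei, *Standard monomial theory for wonderful varieties*, arXiv:1504.02387.

[B1] M. Brion, *Groupe de Picard et nombres caractéristiques des variétés sphériques*, Duke Math. J. 58 (1989).

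[B2] M. Brion, *The total coordinate ring of a wonderful variety*, J. Algebra 313 (2007); arXiv:math/0603157.

[CL] P. Caldero, P. Littelmann, *Adapted algebras and standard monomials*, arXiv:math/0201026.

[C] R. Chirivì, *Deformation and Cohen–Macaulayness of the multicone over the flag variety*, Comment. Math. Helv. 76 (2001), 436–466.

[CFL] R. Chirivì, X. Fang, P. Littelmann, *Seshadri stratifications and Schubert varieties: a geometric construction of a standard monomial theory*, arXiv:2207.08904.

[CM] R. Chirivì, A. Maffei, *The ring of sections of a complete symmetric variety*, J. Algebra 261 (2003).

[D] R. Dehy, *Combinatorial results on Demazure modules*, J. Algebra 205 (1998).

[DY] R. Dehy, R. W. T. Yu, *Lattice polytopes associated to certain Demazure modules of $\mathfrak{sl}_{n+1}$*, J. Algebraic Combin. 10 (1999), 149–172.

[H] W. V. D. Hodge, *Some enumerative results in the theory of forms*, Proc. Cambridge Philos. Soc. 39 (1943), 22–30.

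[KR] G. Kempf, A. Ramanathan, *Multi-cones over Schubert varieties*, Invent. Math. 87 (1987).

[LLM] V. Lakshmibai, P. Littelmann, P. Magyar, *Standard monomial theory and applications*, in: Representation Theories and Algebraic Geometry (Montreal, 1997), Kluwer, 1998.

[Li] W. Lichtenstein, *A system of quadrics describing the orbit of the highest weight vector*, Proc. Amer. Math. Soc. 84 (1982), 605–608.

[L1] P. Littelmann, *Paths and root operators in representation theory*, Ann. of Math. 142 (1995).

[L2] P. Littelmann, *A plactic algebra for semisimple Lie algebras*, Adv. Math. 124 (1996).

[L3] P. Littelmann, *Contracting modules and standard monomial theory for symmetrizable Kac–Moody algebras*, J. Amer. Math. Soc. 11 (1998), 551–567.

[M] H. Müller, *Multiprojective Seshadri stratifications for Schubert varieties and standard monomial theory*, arXiv:2409.11488.
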